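\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{ex}[theor]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ai}{\hat{\iota}}
\DeclareMathOperator{\im}{im}

\title{End-periodic automorphisms up to cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the cobordism groups of end-periodic automorphisms in all positive dimensions. In particular, every end-periodic automorphism of a surface bounds. We also determine when this remains true for cobordisms that have to keep prescribed sets of ends apart.
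\end{abstract}

\maketitle

\section{Introduction}

One of the first things to ask about a manifold is whether it is a boundary. The same can be asked about a symmetry of a manifold, and then the answer is interesting already for surfaces.

The orientation preserving diffeomorphisms of closed oriented $m$-manifolds, taken modulo those which extend over a compact $(m+1)$-manifold, form an abelian group $\Delta_m$. It was computed by Kreck \cite{Kreck} for $m\geq 4$ and by Melvin \cite{Melvin} for $m=3$. For surfaces, Bonahon \cite{Bonahon} and Edmonds and Ewing \cite{EE} proved that
\[ \Delta_2\cong \Z^\infty\oplus(\Z/2)^\infty, \]
where the exponent denotes a countably infinite direct sum.

\smallskip On a non-compact manifold, a natural class of symmetries is that of \emph{end-periodic} automorphisms: there are finitely many ends, and each is attracting or repelling. On surfaces they arise as the monodromies of depth-one foliations (see \cite{Fenley,CCF,FKLL}). Allowing both the automorphisms and their extensions to be end-periodic gives the \emph{end-periodic cobordism group} $\Delta^e_m$. Computing $\Delta_2^e$ is one of the problems on surfaces in the K3 list \cite[Chapter 2]{K3}\footnote{We did not have the text of \cite{K3} at hand, so our conventions are spelled out in full in Section \ref{sec:prelim}. Theorem \ref{thm:labelled} concerns the stricter convention in which a cobordism may not merge ends.}. We show that this group is trivial. This and all other results below hold both for homeomorphisms and for diffeomorphisms.

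\begin{theorintro}\label{thm:surfaces}
Every end-periodic automorphism $f$ of a surface $S$ extends to an end-periodic automorphism of a $3$-manifold $W$ with $\partial W=S$. Hence $\Delta_2^e=0$.

If $S$ is connected and $f$ has exactly one attracting end or exactly one repelling end, then $W$ can be chosen so that the inclusion $S\subset W$ induces a bijection on ends.
\end{theorintro}

In other dimensions there is one obstruction. If $f$ is an end-periodic automorphism of an $m$-manifold without boundary, the orbits which escape to infinity in negative time form a closed $m$-manifold $N_-$. It comes with an infinite cyclic cover, classified by a map $\nu_-\co N_-\to S^1$, and so defines an element of the oriented bordism group $\Omega_m(S^1)$.

\begin{theorintro}\label{thm:all}
For every $m\geq 1$, the assignment $(M,f)\mapsto[N_-,\nu_-]$ is an isomorphism
\[ \Delta_m^e\cong\Omega_m(S^1), \]
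and $(M,f)$ bounds if and only if $[N_-,\nu_-]=0$.
\end{theorintro}

In the smooth category $\Omega_m(S^1)\cong\Omega_m\oplus\Omega_{m-1}$ (see \cite{CF}), so for $m=1,\dots,5$ the groups are $\Z$, $0$, $0$, $\Z$ and $\Z\oplus\Z/2$.

\smallskip The null-cobordisms we construct merge all attracting ends of a connected manifold into one. To see whether this can be avoided, label the attracting ends by $1,\dots,k$ and the repelling ends by $1,\dots,l$, and only allow cobordisms to which the labels extend. We get groups $\Delta_m^e(k,l)$, with $\Delta_m^e(1,1)=\Delta_m^e$, and for surfaces there is the following dichotomy.

\begin{theorintro}\label{thm:labelled}
Let $k,l\geq 1$.
\begin{enumerate}[i)]
\item If $k=1$ or $l=1$, then $\Delta_2^e(k,l)=0$.
\item If $k,l\geq 2$, then $\Delta_2^e(k,l)$ has a direct summand isomorphic to $\Z^\infty\oplus(\Z/2)^\infty$.
\end{enumerate}
\end{theorintro}

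We do not determine the complementary summand in ii).

\smallskip To explain the proof of Theorems \ref{thm:surfaces} and \ref{thm:all}, suppose first that $M$ is closed. Then $(x,s)\mapsto(f(x),2s)$ is an end-periodic automorphism of $M\times[0,\infty)$, so $f$ bounds. This fails as soon as $f$ has a repelling end, because the product then has an end which is neither attracting nor repelling. We repair it by cutting the product along an invariant hypersurface, which approaches $M\times\{0\}$ in the repelling ends. The result is an end-periodic cobordism from $f$ to the deck transformation of the cyclic cover of $N_-$, and it only remains to fill in $N_-$.

For Theorem \ref{thm:labelled} we let $t$ act on $H_1(S;\Q)$ as $f$ and pass to the field $\Q(t)$. The resulting vector space has two orthogonal decompositions, one given by the attracting ends and one by the repelling ends. A labelled null-cobordism provides a Lagrangian compatible with both (Lemma \ref{lem:lagrangian}). The relative position of the decompositions obstructs the existence of such a Lagrangian, and it can be changed by a single Dehn twist.

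\smallskip Several ingredients of this second argument have precedents. Recording which homology classes can be represented near which ends is the purpose of the homology end filtration of Fanoni, Hensel and Vlamis \cite{FHV}. The comparison of the two decompositions is analogous to the Gassner representation of string links \cite{KLW}. The numerical invariants are extracted as in the work of Milnor \cite{Milnor} and Levine \cite{Levine} on isometric structures, which also underlies the computation of $\Delta_{m}$ for $m$ even. Finally, Hallam and Mathai \cite{HM} have defined and computed end-periodic bordism groups of a different kind, in connection with positive scalar curvature. These concern manifolds with periodic ends, and no automorphism of the whole manifold is involved.

\subsection{Necessity of merging ends}
The example $M\times[0,\infty)$ has an end which is invisible from its boundary, and one might suspect that such ends are responsible for Theorem \ref{thm:surfaces}. They are not: if $S$ is connected and has an attracting end, every end of the manifold $W$ we construct is the image of an end of $S$.

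The map from the ends of $S$ to those of $W$ cannot always be made injective, however. By Theorem \ref{thm:surfaces}, a connected counterexample with ends of both kinds needs at least two of each. Four ends do suffice. In Section \ref{sec:proof} we take a connected sum of two ladder surfaces, shift both, and twist about one curve. Every null-cobordism of this map merges the two attracting ends or the two repelling ends (Corollary \ref{cor:merge}).

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and a characterization of end-periodicity by a pair of real functions. We use it in Section \ref{sec:bounding} to prove Theorems \ref{thm:surfaces} and \ref{thm:all}. The homological invariants are introduced in Section \ref{sec:homology}, and Theorem \ref{thm:labelled} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix either the smooth or the topological category. A \emph{manifold} is Hausdorff, second countable, oriented and of positive dimension, and has finitely many components. It may have boundary, possibly non-compact, but a \emph{surface} has none. An \emph{automorphism} is an orientation preserving diffeomorphism or homeomorphism, according to the category. We write $S^1=\R/\Z$.

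\subsection{End-periodic automorphisms}
A \emph{neighborhood} of an end of $M$ is the intersection of $M$ with a neighborhood of that end in the Freudenthal compactification. The following is the usual definition for surfaces \cite[Definition 2.1]{FKLL}, read in any dimension.

\begin{defin}\label{def:ep}
An automorphism $f$ of $M$ is \emph{end-periodic} if $M$ has finitely many ends and there is $d\geq 1$ such that every end $e$ has a neighborhood $U_e$ of one of two kinds:
\begin{itemize}
\item $f^d(U_e)\subset U_e$ and the sets $f^{nd}(U_e)$, $n\geq 0$, are a neighborhood basis of $e$, in which case $e$ is \emph{attracting};
\item the same holds with $f^{-1}$ in place of $f$, in which case $e$ is \emph{repelling}.
\end{itemize}
\end{defin}

The map $f$ permutes the ends of each kind. No end is of both kinds: the backward $f^d$-orbit of a point close to it would stay in the attracting neighborhood $U_e$, whereas $\bigcap_{n\geq0} f^{nd}(U_e)=\emptyset$. Since the $U_e$ can be taken arbitrarily small, end-periodicity only depends on the behavior of $f$ outside a compact set.

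The \emph{escaping sets} $\cU_\pm=\cU_\pm(M)$ consist of the points $x$ such that $f^n(x)$ leaves every compact set as $n\to\pm\infty$.

\subsection{Gauges}
To recognize the automorphisms we build as end-periodic, we use the following notion.

\begin{defin}
A \emph{gauge} for an automorphism $f$ of $M$ is a pair of continuous functions $\rho_\pm\co M\to[0,\infty)$ such that
\[ \rho_+\circ f=2\rho_+,\qquad \rho_-\circ f=\tfrac12\rho_-, \]
the sum $\rho_++\rho_-$ is proper, and the product $\rho_+\rho_-$ is bounded.
\end{defin}

For end-periodic maps of surfaces, the description of the escaping sets in the next lemma is well known \cite[Lemma 2.4]{FKLL}. Note that here $M$ is not assumed to have finitely many ends.

\begin{lemma}\label{lem:gauge}
Suppose that $f$ has a gauge $\rho_\pm$. Then:
\begin{enumerate}
\item $\cU_\pm=\{\rho_\pm>0\}$, and the function $h_\pm=\pm\log_2\rho_\pm\co\cU_\pm\to\R$ is proper and satisfies $h_\pm\circ f=h_\pm+1$. Hence $N_\pm=\cU_\pm/\langle f\rangle$ is a compact manifold and $h_\pm$ descends to a map $\nu_\pm\co N_\pm\to S^1$.
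\item The map $\nu_\pm$ is not null-homotopic on any component of $N_\pm$.
\item The automorphism $f$ is end-periodic. Each component of $\cU_+$ is a neighborhood of exactly one attracting end, and this gives a bijection between components and attracting ends. The same holds for $\cU_-$ and the repelling ends.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to discuss $\cU_+$. Let $C$ be a bound for $\rho_+\rho_-$.

(1) The value of the proper function $\rho_++\rho_-$ at $f^n(x)$ is $2^n\rho_+(x)+2^{-n}\rho_-(x)$. It tends to infinity as $n\to+\infty$ if and only if $\rho_+(x)>0$. For $0<a\leq b$ we have $\rho_-\leq C/a$ on the closed set $\{a\leq\rho_+\leq b\}$, so this set is compact and $h_+$ is proper. A proper equivariant map to $\R$ forces the action of $\langle f\rangle$ to be free, proper and cocompact.

(2) Otherwise $\cU_+$ would have infinitely many compact components. These are open and closed in $M$, which has only finitely many components.

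(3) By (2), $\cU_+$ has finitely many components. Each of them, say $\cU$, is a connected infinite cyclic cover of a compact manifold. So it has exactly two ends, at which $h_+$ tends to $+\infty$ and to $-\infty$ respectively.

Choose $c>\sqrt C$. The set $U=\cU\cap\{\rho_+\geq c\}$ is closed in $M$, has compact frontier, and is a neighborhood of just one end of $\cU$. It is therefore a neighborhood of just one end $e$ of $M$. The sets $U$ and their counterparts for $\cU_-$ are pairwise disjoint, by the choice of $c$, and cover the complement of a compact set. So they are in bijection with the ends of $M$. If $f^d$ preserves every component of $\cU_\pm$, the sets $f^{nd}(U)=\cU\cap\{\rho_+\geq 2^{nd}c\}$ are a neighborhood basis of $e$, and $e$ is attracting.
\end{proof}

Two gauges give functions $h_\pm$ whose difference is $f$-invariant, so the homotopy class of $\nu_\pm$ depends only on $f$. The converse of part (3) holds as well:

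\begin{lemma}\label{lem:exists}
Every end-periodic automorphism has a gauge. In the smooth category, $\rho_\pm$ can be chosen smooth on $\cU_\pm$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the interiors of the sets $U_e$, for $e$ attracting. As $f$ permutes the attracting ends, we have:
\begin{quote}
$(*)$ any neighborhood of the set of attracting ends contains $f^n(U)$ for all large $n$.
\end{quote}
Choose a continuous function $\chi\co M\to[0,1]$, smooth in the smooth category, which is $1$ near the attracting ends and vanishes outside $U$ and near the repelling ends. Set
\[ \alpha(x)=\sum_{n\geq1}\chi(f^{-n}(x)),\qquad \beta(x)=\sum_{n\geq0}\bigl(1-\chi(f^n(x))\bigr). \]
By $(*)$, the first sum is locally finite on $M$ and vanishes near the repelling ends. Again by $(*)$, the second is locally finite on the open invariant set $O=\bigcup_{n\in\Z}f^n(U)$ and vanishes near the attracting ends. Outside $O$ we have $\beta=\infty$. Since $\beta$ is lower semicontinuous, it follows that $\beta\co M\to[0,\infty]$ is continuous.

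Thus $\rho_+=2^{\alpha-\beta}$ is a continuous function $M\to[0,\infty)$, positive exactly on $O$, and smooth there if $\chi$ is. From $\alpha\circ f=\alpha+\chi$ and $\beta\circ f=\beta-(1-\chi)$ we get $\rho_+\circ f=2\rho_+$. We have $\rho_+\geq1$ near the attracting ends and $\rho_+\leq 1$ near the repelling ends. As $\rho_+=2^n\rho_+\circ f^{-n}$ for all $n\in\Z$, the function $\rho_+$ tends to $\infty$ at the attracting ends and to $0$ at the repelling ends.

Define $\rho_-$ by applying the same construction to $f^{-1}$. Then $\rho_++\rho_-$ tends to $\infty$ at every end, so it is proper. The function $\rho_+\rho_-$ is $f$-invariant, and every orbit on which it is non-zero meets the compact set $\{1\leq\rho_+\leq2\}$. So it is bounded.
\end{proof}

\begin{ex}\label{ex:translation}
Let $P$ be a compact manifold and $\nu\co P\to S^1$ a map which is not null-homotopic on any component. The covering space
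\[ \widetilde P=\{(x,r)\in P\times\R \mid \nu(x)=r \bmod 1\} \]
has finitely many components, and the deck transformation $(x,r)\mapsto(x,r+1)$ has the gauge $2^{\pm r}$. It is therefore end-periodic, with $(N_\pm,\nu_\pm)=(P,\nu)$.
\end{ex}

\subsection{The cobordism groups}
Let $F$ be an end-periodic automorphism of $W$, and suppose that $M=\partial W$ has finitely many components. A gauge for $F$ restricts to a gauge for $f=F|_M$. So $f$ is end-periodic, and
\begin{equation}\label{eq:boundary}
\cU_\pm(M)=M\cap\cU_\pm(W),\qquad N_\pm(M)=\partial N_\pm(W),
\end{equation}
compatibly with the maps $\nu_\pm$. In this situation we say that $(M,f)$ \emph{bounds} and call $(W,F)$ a \emph{null-cobordism}.

A \emph{$(k,l)$-labelling} of an end-periodic automorphism assigns an element of $\{1,\dots,k\}$ to every attracting end and an element of $\{1,\dots,l\}$ to every repelling end, in such a way that ends in the same orbit get the same label. Not all labels have to be used. By Lemma \ref{lem:gauge}, a labelling is the same as a pair of decompositions
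\[ \cU_+=\cU_+^1\sqcup\dots\sqcup\cU_+^k,\qquad \cU_-=\cU_-^1\sqcup\dots\sqcup\cU_-^l \]
into invariant open sets. By \eqref{eq:boundary}, a labelling of $(W,F)$ induces one of its boundary.

\begin{defin}
The abelian group $\Delta_m^e(k,l)$ is generated by the isomorphism classes of $(k,l)$-labelled end-periodic automorphisms of $m$-manifolds without boundary. The relations say that disjoint union is the sum and that the boundary of a labelled end-periodic automorphism is zero. We set $\Delta^e_m=\Delta^e_m(1,1)$; in this case the labelling carries no information.
\end{defin}

The product $M\times[0,1]$ shows that $-[M,f]=[-M,f]$, where $-M$ has the opposite orientation. In particular every element of the group is the class of a single automorphism.

\section{Constructing null-cobordisms}\label{sec:bounding}

In this section we show that any filling of $(N_-,\nu_-)$ gives rise to a null-cobordism.

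\begin{prop}\label{prop:fill}
Let $f$ be an end-periodic automorphism of a manifold $M$ without boundary. Let $P$ be a compact manifold without closed components such that $\partial P=N_-$ and $\nu_-$ extends to a map $\nu\co P\to S^1$. Then $(M,f)$ has a null-cobordism $(W,F)$ such that:
\begin{enumerate}
\item $N_-(W)$ is obtained from $P$ by attaching a collar to its boundary;
\item if $M$ is connected, then $W$ is connected and has exactly one attracting end.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a gauge $\rho_\pm$ as in Lemma \ref{lem:exists}. By homotopy extension, we may assume that $\nu_-$ is the map defined by this gauge. Consider the closed subset
\[ V=\{(x,s)\in M\times[0,\infty)\mid s\rho_-(x)\leq1\} \]
of $M\times[0,\infty)$ and the map $F(x,s)=(f(x),2s)$. The function $s\rho_-(x)$ is $F$-invariant, so $F$ preserves $V$. The map
\begin{equation}\label{eq:collar}
(x,s)\mapsto(x,s\rho_-(x))
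\end{equation}
identifies the open subset of $V$ where $\rho_->0$ with $\cU_-\times[0,1]$, and conjugates $F$ to $f\times\mathrm{id}$. This subset and the set $\{s\rho_-<1\}$, which is open in $M\times[0,\infty)$, cover $V$. So $V$ is a manifold, whose boundary is the disjoint union of $M\times\{0\}$ and the hypersurface $\Sigma=\{s\rho_-=1\}$. Orient $V$ so that the first part of the boundary is $M$. Then $\Sigma$ is a copy of $-\cU_-$, on which $F$ acts as $f$.

Every component of $P$ has boundary, so by Lemma \ref{lem:gauge}(2) we can form $\widetilde P$ as in Example \ref{ex:translation}. The map $x\mapsto([x],h_-(x))$ identifies $\cU_-$ with $\partial\widetilde P$, and $f$ with the deck transformation. We glue along this identification to get
\[ W=V\cup_\Sigma\widetilde P, \]
and extend $F$ over $\widetilde P$ as the deck transformation. In the smooth category we glue using the collar \eqref{eq:collar} of $\Sigma$ and the lift of a collar of $\partial P$. On both collars $F$ is $f\times\mathrm{id}$, so it is a diffeomorphism. We have $\partial W=M$ and $F|_M=f$. Every component of $\widetilde P$ meets $\Sigma$ and $V$ deformation retracts to $M$, so every component of $W$ meets $M$. In particular there are finitely many.

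It remains to find a gauge $R_\pm$ for $F$. The invariant function $1+\rho_+\rho_-$ on $\cU_-$ descends to $\partial P$. Extend it to a continuous function $\kappa\co P\to[1,\infty)$ and define
\begin{align*}
R_+(x,s)&=\rho_+(x)+s, & R_-(x,s)&=\rho_-(x) &&\text{on } V,\\
R_+(x,r)&=2^r\kappa(x), & R_-(x,r)&=2^{-r} &&\text{on } \widetilde P.
\end{align*}
Along $\Sigma$ we have $s=1/\rho_-=2^r$, so the two definitions agree. Clearly $R_\pm\circ F=2^{\pm1}R_\pm$. The sum $R_++R_-$ is proper on each of the two closed pieces, hence on $W$. The product equals $\rho_+\rho_-+s\rho_-\leq\rho_+\rho_-+1$ on $V$ and $\kappa$ on $\widetilde P$, so it is bounded. By Lemma \ref{lem:gauge}, $F$ is end-periodic.

Finally, $\cU_-(W)=\{R_->0\}=(\cU_-\times[0,1])\cup\widetilde P$, which gives (1). If $M$ is connected, so is $W$. The set $\cU_+(W)=\{R_+>0\}$ contains the interior of $W$, so it is connected as well, and (2) follows from Lemma \ref{lem:gauge}(3).
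\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Let $N$ be a component of the closed surface $N_-$. The class of $\nu_-$ in $H^1(N;\Z)$ is non-zero, so it is a multiple of the class dual to a non-separating simple closed curve. Choose a handlebody with boundary $N$ in which this curve bounds a disk. Intersection with the disk extends the dual class, so $\nu_-$ extends over the handlebody. Let $P$ be the disjoint union of these handlebodies. Proposition \ref{prop:fill} provides a null-cobordism $(W,F)$.

The fundamental group of the boundary of a handlebody surjects onto that of the handlebody. So the inclusion $\cU_-(S)\subset\cU_-(W)$ is a bijection on components, and $S\subset W$ is a bijection on repelling ends. If $S$ is connected with one attracting end, it is also a bijection on attracting ends, by Proposition \ref{prop:fill}(2). If instead $S$ has one repelling end, apply the construction to $f^{-1}$ and invert the result.
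\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The class $[N_-,\nu_-]$ is additive, and it vanishes on boundaries by \eqref{eq:boundary}. Conversely, if it vanishes, choose a null-bordism of $(N_-,\nu_-)$, discard its closed components, and apply Proposition \ref{prop:fill} to see that $(M,f)$ bounds. So we have an injective homomorphism $\Delta_m^e\to\Omega_m(S^1)$.

By Example \ref{ex:translation}, its image contains every class $[N,\nu]$ such that $\nu$ is not null-homotopic on any component. All classes have such a representative. For $m=1$, discard the circles on which $\nu$ is null-homotopic. For $m\geq2$, take the connected sum of each component with the projection $S^1\times S^{m-1}\to S^1$, which is null-bordant.
\end{proof}

\section{The homology of the escaping sets}\label{sec:homology}

We now turn to invariants of labelled automorphisms of surfaces. Let $\Lambda=\Q[t^{\pm1}]$ and $K=\Q(t)$, with the involution $t\mapsto t^{-1}$. If $f$ is a homeomorphism of a space $X$, we let $t$ act on $H_1(X;\Q)$ as $f_*$ and set
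\[ \cH(X)=H_1(X;\Q)\otimes_\Lambda K. \]
Tensoring with $K$ is exact, and it kills every $\Lambda$-module of finite dimension over $\Q$. The algebraic intersection form of a surface is denoted by $\ai$.

\subsection{Two orthogonal decompositions}
After tensoring with $K$, each escaping set carries all of the homology.

\begin{lemma}\label{lem:localize}
Let $f$ be an end-periodic automorphism of a manifold $M$ of dimension at most three. Then both inclusions $\cU_\pm\subset M$ induce isomorphisms $\cH(\cU_\pm)\to\cH(M)$.
\end{lemma}

\begin{proof}
By symmetry and the exact sequence of the pair, it is enough to show that each $H_i(M,\cU_+;\Q)$ is finite-dimensional. Fix a gauge and consider the open sets
\[ X=\{\rho_-<1\},\qquad X'=X\cap\{\rho_+>1\}. \]
Let $J$ be the image of $H_i(X,X';\Q)$ in $H_i(M,\cU_+;\Q)$. By excision, $J$ is unchanged if we intersect $X$ and $X'$ with $\{\rho_+<2\}$. The two resulting sets have compact closures, contained in $M$ and in $\cU_+$ respectively. As $M$ can be triangulated, their inclusion in $(M,\cU_+)$ factors through a pair of compact polyhedra. So $J$ is finite-dimensional.

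The map $f$ sends $(X,X')$ into itself, so $f_*J\subset J$. Since $f_*$ is injective, $f_*J=J$. On the other hand, every compact pair in $(M,\cU_+)$ is carried into $(X,X')$ by a positive power of $f$. Hence $H_i(M,\cU_+;\Q)=\bigcup_n f_*^{-n}J=J$.
\end{proof}

Let $f$ be an end-periodic automorphism of a surface $S$. For $x,y\in H_1(\cU_+;\Q)$, the sum
\begin{equation}\label{eq:form}
\langle x,y\rangle=\sum_{n\in\Z}\ai(x,f_*^ny)\,t^n
\end{equation}
is finite, as $\langle f\rangle$ acts properly on $\cU_+$. Its extension to $\cH(\cU_+)=H_1(N_+;K)$ is the intersection form of the closed surface $N_+$ with coefficients twisted by $\nu_+$. By Poincar\'e duality, this is a non-degenerate skew-Hermitian form on a finite-dimensional $K$-vector space. The same formula defines such a form on $\cH(\cU_-)$.

\begin{lemma}\label{lem:agree}
The two forms induce the same form on $\cH(S)$.
\end{lemma}

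\begin{proof}
Let $I_\pm$ be the image of $H_1(\cU_\pm;\Q)$ in $H_1(S;\Q)$. By Lemma \ref{lem:localize}, the quotients by $I_+$ and $I_-$ are torsion $\Lambda$-modules, and hence so is the quotient by $I_+\cap I_-$. Thus $I_+\cap I_-$ spans $\cH(S)$. On this submodule both forms are given by \eqref{eq:form}, with intersection numbers computed in $S$.
\end{proof}

Suppose now that $f$ is labelled, and let $\cH_\pm^i$ be the image of $\cH(\cU_\pm^i)$ in $\cH(S)$. Disjoint invariant sets have orthogonal homologies, so we obtain two orthogonal decompositions
\[ \cH(S)=\cH_+^1\oplus\dots\oplus\cH_+^k=\cH_-^1\oplus\dots\oplus\cH_-^l. \]
Let $p$ and $q$ be the orthogonal projections of $\cH(S)$ onto $\cH_+^1$ and $\cH_-^1$. By Lemma \ref{lem:agree}, they are self-adjoint for the same form. Recall that a subspace $L$ is a \emph{Lagrangian} if $L=L^\perp$.

\begin{lemma}\label{lem:lagrangian}
If $(S,f)$ has a labelled null-cobordism, then $\cH(S)$ has a Lagrangian which is invariant under both $p$ and $q$.
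\end{lemma}

\begin{proof}
Let $(W,F)$ be the null-cobordism and $L$ the kernel of $\cH(S)\to\cH(W)$. By Lemma \ref{lem:localize}, applied to $S$ and to $W$, this map is identified with
\[ \cH(\cU_\pm(S))\to\cH(\cU_\pm(W)) \]
for either sign. The latter is the direct sum of the maps $\cH(\cU^i_\pm(S))\to\cH(\cU^i_\pm(W))$. So $L=\bigoplus_i (L\cap\cH_\pm^i)$ for either sign, and $L$ is invariant under $p$ and $q$.

By \eqref{eq:boundary}, $L$ is also the kernel of $H_1(\partial N;K)\to H_1(N;K)$ for the compact $3$-manifold $N=N_+(W)$. Such a kernel is a Lagrangian, by Poincar\'e--Lefschetz duality.
\end{proof}

\subsection{Signatures and parities}
As for a pair of subspaces of a Hilbert space \cite{Halmos}, we measure the relative position of $\cH_+^1$ and $\cH_-^1$ by the self-adjoint operator
\[ A=pqp. \]
Call $\pi\in K[X]$ \emph{admissible} if it is monic and irreducible and its coefficients are fixed by the involution. Then $\pi(A)$ is self-adjoint, so for large $n$ the Fitting decomposition
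\begin{equation}\label{eq:fitting}
\cH(S)=\ker\pi(A)^n\oplus\im\pi(A)^n
\end{equation}
is orthogonal. In particular the form is non-degenerate on the first summand, which we denote by $\cH_\pi$. The dimension of $\cH_\pi$, and of each of its $A$-invariant subspaces, is a multiple of $\deg\pi$.

Fix a transcendental number $\omega\in\C$ with $|\omega|=1$. Sending $t$ to $\omega$ embeds $K$ in $\C$ and takes the involution to complex conjugation.

\begin{defin}
For an admissible polynomial $\pi$, let $\sigma_\pi(S,f)\in\Z$ be the signature of the Hermitian form $\sqrt{-1}\,\langle\cdot,\cdot\rangle$ on $\cH_\pi\otimes_K\C$, and let $\mu_\pi(S,f)\in\Z/2$ be the parity of $\dim_K\cH_\pi/\deg\pi$.
\end{defin}

\begin{prop}\label{prop:invariants}
The invariants $\sigma_\pi$ and $\mu_\pi$ define homomorphisms on $\Delta_2^e(k,l)$. On any given element, only finitely many of them are non-zero.
\end{prop}

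\begin{proof}
Both are additive under disjoint union, and both vanish unless $\pi$ divides the characteristic polynomial of $A$. Suppose that $(S,f)$ is a labelled boundary. The Lagrangian $L$ of Lemma \ref{lem:lagrangian} is $A$-invariant, so it is the sum of its intersections with the two summands of \eqref{eq:fitting}. Each intersection is isotropic and hence has at most half the dimension of its summand. As $L$ has half the total dimension, $L\cap\cH_\pi$ is a Lagrangian of $\cH_\pi$, which gives $\sigma_\pi=0$. Its dimension is a multiple of $\deg\pi$, which gives $\mu_\pi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:labelled}}\label{sec:proof}

We show that the invariants of the previous section take enough values.

\begin{prop}\label{prop:examples}
There are a connected surface $S$ with four ends and, for all $j\geq1$ and $\varepsilon=\pm1$, a $(2,2)$-labelled end-periodic diffeomorphism $f_{j,\varepsilon}$ of $S$ and an admissible polynomial $\pi_{j,\varepsilon}$ with the following properties.
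\begin{enumerate}
\item The $\pi_{j,\varepsilon}$ are distinct from each other and from $X$ and $X-1$. They have degree one for $\varepsilon=1$ and degree two for $\varepsilon=-1$.
\item For $f_{j,\varepsilon}$, the characteristic polynomial of $A$ is the product of $\pi_{j,\varepsilon}$ with powers of $X$ and $X-1$.
\item The map $f_{j,-1}$ commutes with an orientation reversing diffeomorphism which fixes every end.
\end{enumerate}
\end{prop}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:labelled}]
i) Inverting automorphisms exchanges $k$ and $l$, so assume that $k=1$. In the proof of Theorem \ref{thm:surfaces} we constructed a null-cobordism $W$ such that $S\subset W$ is a bijection on repelling ends. Use this bijection to label the repelling ends of $W$, and give all attracting ends the label $1$.

ii) A $(2,2)$-labelling is in particular a $(k,l)$-labelling. By Proposition \ref{prop:invariants} we have a homomorphism
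\[ \Theta=\bigl((\sigma_{\pi_{j,1}})_{j\geq1},(\mu_{\pi_{j,-1}})_{j\geq1}\bigr)\co\Delta_2^e(k,l)\to\Z^\infty\oplus(\Z/2)^\infty. \]
A non-degenerate Hermitian form of rank one has signature $\pm1$. So by properties (1) and (2), $\Theta$ sends the classes $[S,f_{j,\varepsilon}]$ to the standard generators, up to sign. By (3), $[S,f_{j,-1}]=[-S,f_{j,-1}]$, so twice this class is zero. These classes therefore define a homomorphic section of $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Fix $j$ and $\varepsilon$.

\smallskip\textbf{The maps.} Let $Y$ be the ladder surface, realized as the boundary of a symmetric regular neighborhood of a bi-infinite ladder lying in a plane of $\R^3$. For $n\in\Z$, let $a_n$ be the curve in that plane which goes around the $n$-th hole, and let $b_n$ be a meridian of one fixed rail meeting $a_n$ once. We choose these curves in a translation invariant way, with $\ai(a_n,b_n)=1$. Let $\gamma$ be the translation by one step if $\varepsilon=1$, and its composition with the reflection in the plane if $\varepsilon=-1$. In homology,
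\[ \gamma a_n=a_{n+1},\qquad \gamma b_n=\varepsilon b_{n+1}. \]

Choose a disk $D\subset Y$ disjoint from these curves. After a compactly supported isotopy, $\gamma$ preserves $D$ and is the identity or a reflection in a chart around $D$. Let $S$ be the double of $Y\smallsetminus\operatorname{int}D$, oriented compatibly with the first half, and let $g$ be the double of the isotoped map.

Let $H$ be the quotient of $H_1(S;\Q)$ by the radical of $\ai$. The radical is spanned by curves surrounding the four ends, so it is finite-dimensional and $H$ can replace $H_1(S;\Q)$ in the definition of $\cH(S)$. We have an orthogonal decomposition $H=E\oplus E'$, where $E$ has basis $\{a_n,b_n\}_{n\in\Z}$ and $E'$ is its mirror image. The map $g$ acts as $\gamma$ on each summand, and the two summands carry opposite intersection forms. Put
\[ w=a_0+b_1+b_2,\qquad v=w+w', \]
where $w'$ is the mirror image of $w$. Then
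\begin{equation}\label{eq:isotropic}
\ai(g^nv,v)=0\quad\text{for all }n\in\Z.
\end{equation}

An integral class which has intersection number one with some other integral class is represented by a simple closed curve (\cite{MP}; see \cite[Lemma 2.2]{FHV} for surfaces of infinite type). As $\ai(v,b_0)=1$, this applies to $v$. Let $T$ be the Dehn twist about such a curve, with the handedness for which $Tx=x+\ai(x,v)v$. Define
\[ G=T^j\circ g,\qquad f_{j,\varepsilon}=\begin{cases}G&\text{if }\varepsilon=1,\\ G^2&\text{if }\varepsilon=-1.\end{cases} \]
The map $f=f_{j,\varepsilon}$ preserves orientation and is a translation near each end, so it is end-periodic. Each half of $S$ has one attracting and one repelling end. We label those of the first half by $1$ and those of the second by $2$. For $\varepsilon=-1$, the map $G$ proves (3).

\smallskip\textbf{The two decompositions.} Let a variable $z$ act on $H$ as $G$, so that $t=z$ if $\varepsilon=1$ and $t=z^2$ if $\varepsilon=-1$. Since $\Q[z^{\pm1}]\otimes_\Lambda K$ is the field $K'=\Q(z)$, the space $\cH(S)$ is a vector space over $K'$. Write $[x]$ for the image of $x\in H$ in $\cH(S)$.

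We can also let $z$ act on $H$ as $g$. Then $E$ and $E'$ are free $\Q[z^{\pm1}]$-modules of rank two, and tensoring with $K'$ gives two-dimensional $K'$-vector spaces $\cE$ and $\cE'$. The formula
\[ \varphi(x)=\sum_{n\in\Z}\ai(g^nx,v)\,z^{-n}\qquad(x\in H) \]
satisfies $\varphi(gx)=z\varphi(x)$, and so defines a $K'$-linear functional on $\cE\oplus\cE'$.

We compare the two actions as one does in scattering theory. For $x\in H$ set $x_n=z^{-n}[g^nx]\in\cH(S)$. From $Gg^{n-1}x=g^nx+j\,\ai(g^nx,v)v$ we obtain
\begin{equation}\label{eq:step}
x_{n-1}=x_n+j\,\ai(g^nx,v)\,z^{-n}[v].
\end{equation}
So $x_n$ is eventually constant as $n\to\pm\infty$. Call these constant values $\Psi_\pm(x)$. As $\Psi_\pm(gx)=z\Psi_\pm(x)$, we get $K'$-linear maps $\Psi_\pm\co\cE\oplus\cE'\to\cH(S)$.

We claim that $\Psi_\pm$ maps $\cE$ isomorphically onto $\cH_\pm^1$ and $\cE'$ isomorphically onto $\cH_\pm^2$. Indeed, the attracting end of $Y$ has a neighborhood $U\subset Y\smallsetminus D$ with $\gamma(U)\subset U$ and $G=\gamma$ on $U$. For $y\in Y$, the point $G^{-n}\gamma^n(y)$ is therefore defined and independent of $n$ once $n$ is large. This gives a homeomorphism from $Y$ onto $\bigcup_nG^{-n}(U)=\cU_+^1$, which conjugates $\gamma$ to $G$ and induces $\Psi_+|_{\cE}$. Together with Lemma \ref{lem:localize}, this proves the claim for $\cH_+^1$. The other three ends are treated in the same way.

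By \eqref{eq:isotropic} and \eqref{eq:step} we have $\Psi_\pm(v)=[v]$. Summing \eqref{eq:step} over $n$ then shows that $\Phi=\Psi_+^{-1}\Psi_-$ is given by
\[ \Phi(x)=x+j\varphi(x)v. \]
Since $\varphi(v)=0$, its inverse is $x\mapsto x-j\varphi(x)v$.

\smallskip\textbf{The operator $A$.} Identify $\cH(S)$ with $\cE\oplus\cE'$ using $\Psi_+$. Then $p$ is the projection onto $\cE$ along $\cE'$, and $q=\Phi p\Phi^{-1}$. So $A$ vanishes on $\cE'$, and on $\cE$ it is the composition of the two maps $x\mapsto x\pm j\varphi(x)w$. That is,
\[ Ax=x-j^2\theta\,\varphi(x)\,w\quad\text{for }x\in\cE,\qquad\text{where }\theta=\varphi(w). \]
From $g^nw=a_n+\varepsilon^n(b_{n+1}+b_{n+2})$ we compute
\[ \theta=z^{-1}+z^{-2}-\varepsilon z-z^2\neq0. \]
Hence $\cE$ is the direct sum of the $K'$-line $\cE\cap\ker\varphi$, on which $A$ is the identity, and the line $K'w$, on which $A$ is multiplication by
\[ \lambda=1-j^2\theta^2. \]
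Let $\pi_{j,\varepsilon}$ be the characteristic polynomial over $K$ of multiplication by $\lambda$ on $K'$. Then (2) holds.

If $\varepsilon=1$, we get
\[ \pi_{j,1}=X-1+j^2(t^{-1}+t^{-2}-t-t^2)^2, \]
which is admissible. If $\varepsilon=-1$, then $\theta=(z+z^{-1})-(t-t^{-1})$, so
\[ \lambda=c_j+2j^2(z+z^{-1})(t-t^{-1}),\qquad c_j=1-j^2\bigl(t+2+t^{-1}+(t-t^{-1})^2\bigr)\in K. \]
The second term of $\lambda$ is a non-zero odd function of $z$, so $\lambda\notin K$. Thus
\[ \pi_{j,-1}=(X-c_j)^2-4j^4(t+2+t^{-1})(t-t^{-1})^2 \]
is irreducible over $K$. Its coefficients are invariant under $t\mapsto t^{-1}$, so it is admissible. Property (1) can be read off from the two formulas.
\end{proof}

We end with the consequence announced in the introduction.

\begin{cor}\label{cor:merge}
Each $f_{j,\varepsilon}$ bounds. For any null-cobordism $(W,F)$ of it, the two attracting ends of $S$ or the two repelling ends of $S$ determine the same end of $W$.
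\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:surfaces}. If the second failed, we could give the label $1$ to the two ends of $W$ determined by the first half of $S$, which are fixed by $F$, and the label $2$ to all others. This would be a labelled null-cobordism, contradicting $\mu_{\pi_{j,\varepsilon}}(S,f_{j,\varepsilon})=1$.
\end{proof}

\end{document}
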